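\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\mc}{\mathcal}
\newcommand{\p}{\partial}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\dn}{d_{\mathcal{N}}}
\newcommand{\db}{d_{\operatorname{B}}}
\newcommand{\dis}{\operatorname{dis}}
\newcommand{\dgm}{\operatorname{Dgm}}
\newcommand{\norm}[1]{\|#1\|_\infty}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}
\newenvironment{subproof}{\begin{proof}\renewcommand{\qedsymbol}{$\blacksquare$}}{\end{proof}}

\title{Stability of Persistent Path Homology without Interleavings}
\author{Claude}
\date{Autonomous unpublished manuscript}

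\begin{document}

\begin{abstract}
Persistent path homology summarizes a directed network by persistence diagrams, and Chowdhury and M\'emoli proved that these diagrams are stable with respect to the network distance. Their proof and its later generalizations combine a homotopy theory with the algebraic stability theorem. We give a short proof, with the same constant, that starts from the definitions. It rests on two observations: duplicating vertices does not change the diagrams, and while the edge weights keep their order, each coordinate of each point of a diagram follows the weight of one fixed edge. The only result we quote is the existence of barcodes for finite sequences of vector spaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

Measurements of flow, influence or travel time between the members of a system are rarely symmetric, and they are never exact. A useful topological summary of such data should therefore see the direction of an edge, and should change little when the data are perturbed. Chowdhury and M\'emoli \cite{CM17} obtained one by thresholding a network at every scale and applying the path homology of Grigor'yan, Lin, Muranov and Yau \cite{GLMY12} to the resulting digraphs. The outcome is \emph{persistent path homology} (PPH). Their main theorem states that, for networks $X,Y$ of possibly different sizes and every dimension $p$,
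\begin{equation}\label{eq:main}
\db(\dgm_p(X,A_X),\dgm_p(Y,A_Y))\le 2\,\dn(X,Y).
\end{equation}
Here $\db$ is the bottleneck distance, and $\dn$ is a network analogue of the Gromov--Hausdorff distance.

\subsubsection*{The route through interleavings.}
The proof in \cite{CM17} constructs an interleaving of persistent vector spaces. It draws on four outside results:
\begin{enumerate}
\item a reformulation of $\dn$ in terms of pairs of maps and their co-distortions;
\item functoriality of path homology for digraph maps \cite[Theorem 2.10]{GLMY14};
\item invariance of path homology under homotopy of digraphs \cite[Theorem 3.3]{GLMY14};
\item the algebraic stability theorem \cite{CCGGO09}, which extracts a matching from the interleaving.
\end{enumerate}
Zhang \cite{Zha24} and Kapulkin and Koyanagi \cite{KK26} extended the theorem to path complexes, and Bubenik and Mili\'cevi\'c \cite{BM21} proved a related theorem for closure spaces. These works also proceed through homotopies and interleavings.

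\subsubsection*{The route through a common vertex set.}
For simplicial filtrations there is a more elementary method. Cohen-Steiner, Edelsbrunner and Morozov \cite{CEM06} compare two filtrations of one complex by interpolating linearly and following the pairing of simplices; see also Skraba and Turner \cite{ST21}. M\'emoli \cite{Mem17} passes to different vertex sets by pulling both filtrations back to a common set, using Quillen's Theorem~A. These results do not apply to PPH as stated, because the chain groups of path homology do not come with a basis of cells. Already for the square with edges $wx,xy,wz,zy$, the $2$-chains are spanned by $wxy-wzy$, while neither summand is a chain.

\subsection{Our contributions}
We prove \eqref{eq:main} by the second route, for all dimensions and all fields. No basis of cells is needed: it is enough to order the \emph{edges}, and to take homology before decomposing anything. Items (1) and (4) above then disappear. Items (2) and (3) shrink to the statement that a duplicated vertex is invisible to path homology, which we prove directly with one formula. Digraph products, homotopies of digraphs and interleavings are never introduced. The whole argument, including what replaces the four quoted results, is the proof of Theorem~\ref{thm:main}.

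The devices we use are not new. The pullback along a correspondence is taken from \cite{Mem17}, the work closest to ours. The interpolation is that of \cite{CEM06,ST21}, and it has also been used for abstract persistence modules, for instance in \cite{GM22}. The formula is the classical prism operator \cite[proof of Theorem 2.10]{Hat02}, which also underlies item (3). What we add is their adaptation to PPH and the resulting self-contained proof.

\subsection{Organization of the paper}
Definitions are collected in \S\ref{sec:ph} (persistence), \S\ref{sec:nets} (networks) and \S\ref{sec:path} (path homology). The proof is in \S\ref{sec:main}, and \S\ref{sec:disc} comments on its scope.

\subsection{Notation}
All vector spaces are over an arbitrary fixed field $\K$. The symbols $\Z_+$ and $\R_+$ stand for $\{0,1,2,\dots\}$ and $[0,\infty)$. Vertex sets are finite and nonempty. We set $|\infty-\infty|=0$.

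\section{Background on Persistent Homology}
\label{sec:ph}

The definition of a persistence diagram rests on the following standard piece of linear algebra \cite{ZC05}, which is the only result we quote.

\begin{proposition}[Existence of barcodes]\label{prop:bars}
Every sequence $V_0\to V_1\to\dots\to V_m$ of finite-dimensional vector spaces is isomorphic to a finite direct sum of sequences $I_{i,j}$ with $0\le i<j\le m+1$. Here $I_{i,j}$ has $\K$ in positions $i,\dots,j-1$, joined by identity maps, and $0$ elsewhere.
\end{proposition}

A \emph{persistent vector space} is a family $(V^\delta)_{\delta\in\R_+}$ with compatible linear maps $V^\delta\to V^{\delta'}$ for $\delta\le\delta'$. Let $\K[a,b)$ denote the one that equals $\K$ for $a\le\delta<b$, with identity maps, and vanishes elsewhere. If a persistent vector space is isomorphic to a finite direct sum of such pieces, its \emph{diagram} is the multiset of the points $(a,b)$ with $a<b$ that occur. This multiset does not depend on the decomposition, since the rank of $V^\delta\to V^{\delta'}$ counts the summands with $a\le\delta\le\delta'<b$.

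Let $\Delta^\infty$ be the diagonal, each point having infinite multiplicity. The \emph{bottleneck distance} is
\[
\db(D,D'):=\inf_{\varphi}\,\sup_{u}\,\norm{u-\varphi(u)},
\]
where $\varphi$ runs over the bijections $D\cup\Delta^\infty\to D'\cup\Delta^\infty$. Adding diagonal points to a diagram does not affect $\db$, and composing bijections gives the triangle inequality.

\section{Background on Directed Networks and Network Distances}
\label{sec:nets}

By a \emph{network} we mean a finite set $X$ with a \emph{weight function} $A_X:X\times X\to\R_+$ that vanishes on the diagonal. In \cite{CM17} the other weights are required to be positive. We allow them to be zero, so our class of networks is slightly larger.

A \emph{correspondence} is a subset $R\subseteq X\times Y$ whose projections $\pi_X:R\to X$ and $\pi_Y:R\to Y$ are surjective. Its \emph{distortion} and the \emph{network distance} are
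\[
\dis(R):=\max_{(x,y),(x',y')\in R}|A_X(x,x')-A_Y(y,y')|,
\qquad
\dn(X,Y):=\tfrac12\min_R\dis(R).
\]
For a map $\pi:W\to X$, the \emph{pullback} $\pi^*A_X(w,w'):=A_X(\pi(w),\pi(w'))$ is a weight function on $W$. When $\pi$ is surjective, $(W,\pi^*A_X)$ is the network obtained by replacing each vertex of $X$ by one or more copies.

\section{Background on Digraphs and Path Homology}
\label{sec:path}

We recall the construction of \cite{GLMY12}. Let $\Lambda_p(X)$ have as basis all sequences $[x_0,\dots,x_p]$ in $X$, called \emph{paths}, and set
\[
\p[x_0,\dots,x_p]:=\sum_{j=0}^p(-1)^j[x_0,\dots,\widehat{x_j},\dots,x_p],
\]
so that $\p^2=0$. As in \cite{CM17}, $\Lambda_{-1}=\K$ is spanned by the empty path, which gives reduced homology in dimension $0$. Everything below holds equally with $\Lambda_{-1}=0$.

A path is \emph{irregular} if $x_j=x_{j+1}$ for some $j$. In its boundary the terms $j$ and $j+1$ cancel and the others are irregular. Hence $\p$ descends to the quotient $\mc R_p(X)$ of $\Lambda_p(X)$ by the span of the irregular paths. Applying a map $f:X\to Y$ to each entry of a path commutes with $\p$ and preserves irregularity, so it defines a chain map $f_*:\mc R_\bullet(X)\to\mc R_\bullet(Y)$.

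Let $G=(X,E)$ be a digraph without loops. The space $\mc A_p(G)\subseteq\mc R_p(X)$ is spanned by the paths with $(x_{k-1},x_k)\in E$ for $1\le k\le p$. The \emph{path homology} $H_p(G)$ is the homology of the complex $\Omega_p(G):=\{c\in\mc A_p(G):\p c\in\mc A_{p-1}(G)\}$. Writing out its cycles and boundaries, we get
\begin{equation}\label{eq:H}
H_p(G)=\frac{\mc A_p(G)\cap\ker\p}{\mc A_p(G)\cap\p\mc A_{p+1}(G)}.
\end{equation}
This space is finite-dimensional. Adding edges enlarges both numerator and denominator, and so induces a linear map on $H_p$.

\section{Stability of Persistent Path Homology}
\label{sec:main}

For a network $(X,A_X)$ and $\delta\in\R_+$, let $\G^\delta_X$ be the digraph on $X$ whose edges are the pairs $(x,x')$ with $x\ne x'$ and $A_X(x,x')\le\delta$. The PPH of the network is the persistent vector space $\mc H_p(X,A_X):=(H_p(\G_X^\delta))_{\delta\in\R_+}$, and $\dgm_p(X,A_X)$ is its diagram.

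Call $[x_0,\dots,x_p]$ a \emph{$\delta$-path} if $A_X(x_{k-1},x_k)\le\delta$ for $1\le k\le p$, repetitions being permitted. Since irregular paths are zero in $\mc R_p(X)$, the $\delta$-paths span exactly $\mc A_p(\G^\delta_X)$.

\begin{theorem}[Stability, \cite{CM17}]\label{thm:main}
For all networks $(X,A_X)$, $(Y,A_Y)$ and all $p\in\Z_+$,
\[
\db(\dgm_p(X,A_X),\dgm_p(Y,A_Y))\le 2\,\dn(X,Y).
\]
\end{theorem}

\begin{proof}
We show that vertices may be duplicated freely, and then compare weights on a single set.

\begin{claim}\label{cl:pull}
If $\pi:W\to X$ is surjective, then $\mc H_p(W,\pi^*A_X)\cong\mc H_p(X,A_X)$.
\end{claim}

\begin{subproof}
Choose $s:X\to W$ with $\pi s=\mathrm{id}_X$. Both $\pi$ and $s$ preserve weights, so the chain maps $\pi_*$ and $s_*$ send $\delta$-paths to $\delta$-paths. By \eqref{eq:H} they induce maps on homology, and these commute with increasing $\delta$. Since $\pi_*s_*$ is the identity, it remains to show that $s_*\pi_*$ induces the identity on $H_p(\G^\delta_W)$.

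Write $\bar w:=s(\pi(w))$. Define a linear map $h$ on paths $\gamma=[w_0,\dots,w_q]$ of any length by
\[
h\gamma:=\sum_{i=0}^q(-1)^iP_i,\qquad P_i:=[w_0,\dots,w_i,\bar w_i,\dots,\bar w_q],
\]
with $h=0$ on $\Lambda_{-1}$. If $w_j=w_{j+1}$, then each $P_i$ contains $w_j,w_{j+1}$ or $\bar w_j,\bar w_{j+1}$ as consecutive entries, so $h$ descends to $\mc R_\bullet(W)$. The step $(w_i,\bar w_i)$ has weight $0$, and the other steps of $P_i$ have the same weights as those of $\gamma$. Hence $h\mc A_p(\G_W^\delta)\subseteq\mc A_{p+1}(\G_W^\delta)$. Moreover,
\begin{equation}\label{eq:prism}
\p h+h\p=s_*\pi_*-\mathrm{id}.
\end{equation}
Indeed, put $Q_i:=[w_0,\dots,w_{i-1},\bar w_i,\dots,\bar w_q]$. In $\p h\gamma$, deleting $w_i$ or $\bar w_i$ from $P_i$ contributes $Q_i-Q_{i+1}$, and these terms add up to $Q_0-Q_{q+1}=s_*\pi_*\gamma-\gamma$. Deleting from $P_i$ the entry with subscript $j\ne i$ gives a term of sign $(-1)^{i+j}$ if $j<i$, and $(-1)^{i+j+1}$ if $j>i$. The terms of $h\p\gamma$ are exactly these paths, with signs $(-1)^{i+j-1}$ and $(-1)^{i+j}$ respectively, so they cancel.

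Now let $c\in\mc A_p(\G_W^\delta)$ with $\p c=0$. By \eqref{eq:prism} we have $s_*\pi_*c-c=\p(hc)$, and this element lies in the denominator of \eqref{eq:H}.
\end{subproof}

Next fix a finite set $W$, and write $\dgm_p(A)$ for $\dgm_p(W,A)$. A list $e_1,\dots,e_m$ of all ordered pairs of distinct elements of $W$ \emph{sorts} a weight function $A$ if $A(e_1)\le\dots\le A(e_m)$.

\begin{claim}\label{cl:sorted}
If one list sorts both $A$ and $A'$, then $\db(\dgm_p(A),\dgm_p(A'))\le\norm{A-A'}$.
\end{claim}

\begin{subproof}
Let $G_k:=(W,\{e_1,\dots,e_k\})$. By Proposition~\ref{prop:bars}, the sequence $H_p(G_0)\to\dots\to H_p(G_m)$ is isomorphic to $\bigoplus_{(i,j)\in L}I_{i,j}$ for a finite multiset $L$. This $L$ is obtained from the list alone, with no reference to weights.

Put $a_0:=0$, $a_k:=A(e_k)$ for $1\le k\le m$, and $a_{m+1}:=\infty$. The digraph of $A$ at scale $\delta$ is $G_k$, where $k$ is the index with $a_k\le\delta<a_{k+1}$. For this index, $i\le k<j$ holds exactly when $a_i\le\delta<a_j$. Therefore
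\[
\mc H_p(W,A)\cong\bigoplus_{(i,j)\in L}\K[a_i,a_j),
\]
and up to diagonal points $\dgm_p(A)$ consists of the points $(a_i,a_j)$ with $(i,j)\in L$. The same holds for $A'$, with the same $L$. Matching $(a_i,a_j)$ to $(a'_i,a'_j)$ moves each coordinate by at most $\norm{A-A'}$.
\end{subproof}

\begin{claim}\label{cl:same}
For any weight functions $A,A'$ on $W$, we have $\db(\dgm_p(A),\dgm_p(A'))\le\norm{A-A'}$.
\end{claim}

\begin{subproof}
Let $A_t:=(1-t)A+tA'$. Each of the finitely many differences $A_t(e)-A_t(e')$ is affine in $t$, so it vanishes either identically or at most once. Choose $0=t_0<\dots<t_n=1$ to include all the isolated zeros in $[0,1]$. No difference changes sign on $[t_{l-1},t_l]$, so a list that sorts $A_t$ at the midpoint also sorts it at both endpoints. By Claim~\ref{cl:sorted} and the triangle inequality,
\[
\db(\dgm_p(A),\dgm_p(A'))\le\sum_{l=1}^n(t_l-t_{l-1})\norm{A-A'}=\norm{A-A'}.\qedhere
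\]
\end{subproof}

To finish, let $R$ be a correspondence of least distortion. Then $A:=\pi_X^*A_X$ and $A':=\pi_Y^*A_Y$ are weight functions on the set $R$. By Claim~\ref{cl:pull} their diagrams are $\dgm_p(X,A_X)$ and $\dgm_p(Y,A_Y)$. By definition, $\norm{A-A'}=\dis(R)=2\dn(X,Y)$. Claim~\ref{cl:same} now gives the theorem.
\end{proof}

\begin{remark}[Transposition]
Theorem 1 of \cite{CM17} asserts that $\mc H_p(X,A_X)\cong\mc H_p(X,A_X^\top)$. For completeness we note that this too can be read off from \eqref{eq:H}, by the usual reversal of paths. The involution $\tau[x_0,\dots,x_p]:=[x_p,\dots,x_0]$ preserves irregularity, satisfies $\p\tau=(-1)^p\tau\p$ on $\mc R_p(X)$, and exchanges the $\delta$-paths of $A_X$ with those of $A_X^\top$. It therefore identifies the numerators and the denominators of \eqref{eq:H} for the two networks, at all scales simultaneously.
\end{remark}

\section{Discussion}
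\label{sec:disc}

Path homology enters the proof only through Claim~\ref{cl:pull}. Claims~\ref{cl:sorted} and~\ref{cl:same} hold verbatim for any functor from the digraphs on a given vertex set, ordered by inclusion, to finite-dimensional vector spaces. For an invariant of this kind, the inequality \eqref{eq:main} holds for all networks \emph{if and only if} duplicating vertices leaves its diagrams unchanged. Sufficiency is the last paragraph of the proof above. For necessity, the graph of a surjection $\pi:W\to X$ is a correspondence of distortion zero between $(W,\pi^*A_X)$ and $(X,A_X)$, and finite diagrams at bottleneck distance zero coincide.

Thus the one homological fact that we verified is forced by the theorem itself. It is not automatic: Karaguler and Wei \cite[\S4.1]{KW26} observe that persistent Mayer path homology distinguishes a single vertex from two copies of it, and so fails to be stable with respect to $\dn$.

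Our argument uses the finiteness of the networks, which is the setting of \cite{CM17}. For infinite networks, where the edges cannot be listed, interleavings remain the natural tool.

\end{document}
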